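\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\map}{\mathfrak{m}}
\newcommand{\Mh}{\hat{\mathcal{M}}}
\newcommand{\Nh}{\hat{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bl}{\boldsymbol{\ell}}

\begin{document}

\title{\bf Counting essentially irreducible maps by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider essentially $2b$-irreducible genus-$g$ maps with $n$ labeled faces of prescribed even degrees and no vertices of degree one.
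Budd proved that, up to one correction term in the planar case, their number is a polynomial in $b$ and the face degrees.
We give a short, self-contained proof of this theorem in every genus.
Inclusion--exclusion over the cycles of length $2b$ expresses the count for $b$ as a finite sum over trees of counts for $b-1$.
This is a first-order difference equation in $b$, and polynomiality follows by summing it.
The same formula explains the correction term and yields the string and dilaton equations.
\end{abstract}

\section{Introduction}

The number of maps of a given genus with prescribed face degrees takes a simple form once vertices of degree one are forbidden: Norbury \cite{Norbury2010} showed that it is a quasi-polynomial in the degrees.
His proof removes edges one chain at a time, a method that is ill suited to constraints on the lengths of cycles.
In the plane such constraints were handled by Bernardi \& Fusy \cite{BernardiFusy}, who encoded maps of given girth by trees, and by Bouttier \& Guitter \cite{BouttierGuitter}, who enumerated irreducible maps by substitution and by slices.

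Budd \cite{Budd2022} discovered that polynomiality survives an irreducibility constraint in every genus, and that it extends to the parameter of the constraint.
His polynomials turned out to be closely related to Weil--Petersson volumes \cite{BuddWP}.
His proof computes the generating functions.
It combines the planar formulas of \cite{BouttierGuitter} with the form of the genus-$g$ partition function supplied by topological recursion \cite{Eynard}, evaluates several hypergeometric sums, and obtains the degree from the theory of vector partition functions.
Bouttier, Guitter \& Manet \cite{BGM} later found a bijective proof for genus zero, based on slices and decorated trees.
We know of no other proof in higher genus.

The purpose of this work is to prove the theorem without solving the enumeration problem.
We only determine how the count changes when the irreducibility parameter goes up by one.
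The change is a finite sum of products of counts of smaller topological type, so that induction does the rest.

\subsection{Main results}

We use the conventions of \cite{Budd2022}.
Maps are connected, are drawn on closed oriented surfaces, and have labeled faces.
A map of genus $g$ with $n\geq 1$ faces has \emph{type} $(g,n)$, and the type is \emph{stable} if $2g-2+n>0$.
A map is \emph{tight} if it has no vertex of degree one.
For a set $\mathcal{M}$ of maps we put $\|\mathcal{M}\|=\sum_{\map\in\mathcal{M}}1/|\operatorname{Aut}(\map)|$, where automorphisms preserve the orientation and the labels.
An automorphism that fixes a corner or a side of an edge is trivial, so marking one of $k$ corners or sides turns $\|\mathcal{M}\|$ into the plain cardinality $k\|\mathcal{M}\|$.

Cycles are always simple.
Let $\map^\infty$ be the universal cover of $\map$, which is $\map$ itself if $g=0$.
The map $\map$ is \emph{essentially $2b$-irreducible} if all cycles of $\map^\infty$ have length at least $2b$, and those of length $2b$ are contours of faces of degree $2b$.
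For $\bl=(\ell_1,\ldots,\ell_n)$, let $\mathcal{M}^{(b)}_{g,n}(\bl)$ be the set of such maps of type $(g,n)$ with face degrees $2\ell_1,\ldots,2\ell_n$, and let $\Mh^{(b)}_{g,n}(\bl)$ be the subset of tight ones.
We abbreviate
\[
\epsilon^{(b)}_{g,n}(\bl)=(-1)^n\,\frac{(n-1)!}{2}\,\ind_{\{g=0,\ n\geq 4,\ \ell_1=\cdots=\ell_n=b\}}.
\]
The statements to be proved are Theorems 1 and 2 of \cite{Budd2022}.

\begin{theorem}[Budd]\label{thm:poly}
Let $(g,n)$ be stable and $d=3g-3+n$.
There is a polynomial $\Nh^{(b)}_{g,n}(\bl)$ of total degree $2d$ in $b,\ell_1,\ldots,\ell_n$ with the following properties.
For each integer $b\geq0$ it is a symmetric polynomial of degree $d$ in $\ell_1^2,\ldots,\ell_n^2$, and for integers $\ell_i\geq\max(b,1)$,
\begin{equation}\label{eq:count}
\|\Mh^{(b)}_{g,n}(\bl)\|=\Nh^{(b)}_{g,n}(\bl)+\epsilon^{(b)}_{g,n}(\bl).
\end{equation}
In the same range, with $A^{(b)}_{\ell,p}=\ind_{\{\ell=p=b\}}+\frac{p}{\ell}\binom{2\ell}{\ell-p}\ind_{\{\ell\geq p>b\}}$,
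\begin{equation}\label{eq:leaves}
\|\mathcal{M}^{(b)}_{g,n}(\bl)\|=\sum_{p_1=b}^{\ell_1}\cdots\sum_{p_n=b}^{\ell_n}\|\Mh^{(b)}_{g,n}(p_1,\ldots,p_n)\|\prod_{i=1}^nA^{(b)}_{\ell_i,p_i}.
\end{equation}
\end{theorem}

\begin{theorem}[Budd]\label{thm:string}
For stable $(g,n)$ and $b\geq0$ one has the string and dilaton equations
\begin{align}
\Nh^{(b)}_{g,n+1}(\bl,1)&=\sum_{j=1}^nS^{(b)}_j\Nh^{(b)}_{g,n}(\bl),\qquad S^{(b)}_jf:=\sum_{k=b+1}^{\ell_j}2k\,f|_{\ell_j=k}-\ell_jf,\label{eq:string}\\
\Nh^{(b)}_{g,n+1}(\bl,1)-\Nh^{(b)}_{g,n+1}(\bl,0)&=(2g-2+n)\,\Nh^{(b)}_{g,n}(\bl).\label{eq:dilaton}
\end{align}
For $g\leq1$ they determine the symmetric polynomials of Theorem~\ref{thm:poly}, starting from $\Nh^{(b)}_{0,3}=1$ and $\Nh^{(b)}_{1,1}(\ell)=(\ell^2-1)/12$.
For every $g\geq 1$ the polynomial $\Nh^{(b)}_{g,1}$ does not depend on $b$.
\end{theorem}

We derive both from one identity.
Let $\cT_{g,n}$ be the finite set of trees with $n$ labeled \emph{legs} (half-edges) and a genus $g_v$ at each vertex $v$, subject to two conditions.
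First, all genera are zero, except for one vertex of genus $g$ if $g\geq1$.
Second, $(g_v,n_v)$ is stable for every $v$, where $n_v$ is the number of edges and legs at $v$.
Write $e(T)$ for the number of edges of $T$, legs excluded.
Given $b$ and $\bl$, let $\bl_v$ be the list with an entry $\ell_i$ for each leg $i$ at $v$ and an entry $b$ for each edge at $v$.

\begin{theorem}\label{thm:tree}
For stable $(g,n)$ and $\ell_1,\ldots,\ell_n\geq b\geq1$,
\begin{equation}\label{eq:tree}
\|\Mh^{(b)}_{g,n}(\bl)\|=\sum_{T\in\cT_{g,n}}(-2b)^{e(T)}\prod_{v\in T}\|\Mh^{(b-1)}_{g_v,n_v}(\bl_v)\|\;+\;\epsilon^{(b)}_{g,n}(\bl).
\end{equation}
\end{theorem}

The tree without edges contributes $\|\Mh^{(b-1)}_{g,n}(\bl)\|$, so \eqref{eq:tree} is a difference equation in $b$.
For instance, $\cT_{0,4}$ contains three other trees and $\cT_{g,2}$ one, which gives
\[
\Nh^{(b)}_{0,4}(\bl)=\Nh^{(0)}_{0,4}(\bl)-3b(b+1),\qquad
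\Nh^{(b)}_{g,2}(\bl)=\Nh^{(0)}_{g,2}(\bl)-\sum_{c=1}^b2c\,\Nh^{(0)}_{g,1}(c).
\]

Cutting along shortest cycles is the idea behind the substitution of \cite[Section 3]{BouttierGuitter}, which was carried over to universal covers in \cite{Budd2022}.
Our contribution is to invert one step of it by inclusion--exclusion, directly on tight maps, and to read the result as a recursion in $b$.
Shortest cycles are minimum cuts of the dual map, and we handle them by the classical uncrossing technique for such cuts \cite{DKL,FleinerFrank}.
Unlike \cite{Budd2022,BGM}, we do not obtain closed formulas for the polynomials or their generating functions.

\subsection{Questions}

\begin{enumerate}[label={\bfseries\arabic*.}]
\item {\bfseries What happens for odd face degrees?}
This was asked in \cite{Budd2022}.
Section~\ref{sec:incexc} makes little use of parity, so we expect an analogue of \eqref{eq:tree} to lead to quasi-polynomials. We have not pursued this.
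\item {\bfseries Can the formula be seen on moduli space?}
The set $\cT_{g,n}$ indexes the strata of the moduli space of curves with rational tails.
Does \eqref{eq:tree} help to explain the relation with Weil--Petersson volumes found in \cite{BuddWP}?
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:incexc} proves Theorem~\ref{thm:tree}.
Theorem~\ref{thm:poly} is deduced in Section~\ref{sec:poly} and Theorem~\ref{thm:string} in Section~\ref{sec:string}.
Both inductions start from $b=0$, where the results are due to Norbury \cite{Norbury2010,Norbury2013}.
We include proofs of that case in Sections~\ref{sec:zero} and~\ref{sec:stringzero}, so that no result from the cited papers is assumed.
A reader who knows Norbury's theorems may skip these two subsections.

\section{Inclusion--exclusion over shortest cycles}\label{sec:incexc}

In this section we fix a stable type $(g,n)$ and $\ell_1,\ldots,\ell_n\geq b\geq1$, and we write $\cG=\Mh^{(b-1)}_{g,n}(\bl)$.

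\subsection{Pockets}

Draw $\map^\infty$ in the plane, with face $1$ as the unbounded face if $g=0$.
Each face of $\map^\infty$ carries the label of its image in $\map$.
For a set $X$ of faces, let $\partial X$ be the set of edges with exactly one side in $X$.
A \emph{region} is a finite non-empty set of bounded faces.
Every cycle is the boundary of the region it encloses.
Conversely, the boundary of a region is non-empty and has even degree at each vertex, so it contains a cycle.

Since all face degrees are even, so are the numbers $|\partial X|$, and hence so are the lengths of all cycles.
There is no face of degree $2b-2$.
A tight map with our face degrees therefore belongs to $\cG$ if and only if its cover has no cycle shorter than $2b$, that is, if and only if
\begin{equation}\label{eq:girth}
|\partial X|\geq2b\qquad\text{for every region }X.
\end{equation}
In particular $\Mh^{(b)}_{g,n}(\bl)\subset\cG$.
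Our main tool is the following identity, which is checked edge by edge:
\begin{equation}\label{eq:submod}
|\partial X|+|\partial Y|=|\partial(X\cap Y)|+|\partial(X\cup Y)|+2\,\#\{\text{edges between }X\setminus Y\text{ and }Y\setminus X\}.
\end{equation}

Let $\map\in\cG$, and call $X$ \emph{short} if $|\partial X|=2b$.
The boundary of a short region is a single cycle.
The region is the interior of that cycle, because a region is determined by its boundary.
By \eqref{eq:girth}, the contour of a face of degree $2b$ is such a cycle.
Conversely, if a cycle has only one face on one of its sides, then it is the contour of that face.
Indeed, further edges on that side would be bridges, so they would form trees hanging from the cycle, contradicting tightness.

Define a \emph{pocket} to be a short region with at least two faces inside it and at least two faces outside it.
We have just seen that
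\begin{equation}\label{eq:nopocket}
\map\in\cG\text{ is essentially $2b$-irreducible if and only if it has no pocket.}
\end{equation}
Let $\cP(\map)$ be the collection of the label sets of the pockets of $\map$.
In the planar case a pocket is the same thing as its label set.
The next lemma is the substitute in higher genus, where a \emph{translate} means an image under a deck transformation.

\begin{lemma}\label{lem:max}
Let $g\geq1$ and $\map\in\cG$.
Every pocket lies in a maximal pocket.
If $X$ is a maximal pocket, then its faces have distinct labels, and every pocket sharing a label with $X$ has a translate inside $X$.
\end{lemma}
\begin{proof}
Up to translation there are finitely many cycles of length $2b$, so pockets have bounded size.
This gives the first claim.
By \eqref{eq:girth} and \eqref{eq:submod}, the union of two pockets that meet is a pocket, so $X$ contains every pocket that it meets.
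Faces with the same label are translates of each other, which gives the last claim.
Finally, if a deck transformation sends a face of $X$ into $X$, then it preserves $X$, and hence the closed disk bounded by $\partial X$.
By Brouwer's theorem it has a fixed point, so it is the identity.
\end{proof}

Thus in every genus a pocket has distinct labels and is determined up to translation by its label set.
Moreover, inclusions between label sets come from inclusions between pockets.

\subsection{Cutting and gluing}

Call $B\subset\{1,\ldots,n\}$ \emph{admissible} if $|B|\geq2$ and if, in the planar case, $1\notin B$ and $|B|\leq n-2$.
All members of $\cP(\map)$ are admissible.
Two sets are \emph{compatible} if they are disjoint or one contains the other.
A \emph{nested family} is a collection of pairwise compatible admissible sets.

Nested families are in bijection with $\cT_{g,n}$.
To see this, root a tree at its vertex of genus $g$ if $g\geq1$, and at the vertex carrying leg $1$ if $g=0$, and record for each edge the set of legs that it separates from the root.
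The inverse takes the sets, ordered by inclusion, as the non-root vertices.

\begin{lemma}\label{lem:glue}
If the nested family $\cL$ corresponds to the tree $T$, then
\[
\|\{\map\in\cG:\cL\subset\cP(\map)\}\|=(2b)^{e(T)}\prod_{v\in T}\|\Mh^{(b-1)}_{g_v,n_v}(\bl_v)\|.
\]
\end{lemma}
\begin{proof}
We use induction on $|\cL|=e(T)$, the empty family being trivial.
Let $B$ be a minimal member of $\cL$.
Let $\cG_1$ be the analogue of $\cG$ in which the faces in $B$ are replaced by one face $*$ of degree $2b$.
Let $\cG_2$ be the planar analogue whose faces are those in $B$ together with a face $*$ of degree $2b$.

\emph{Cutting.}
Suppose $\map\in\cG$ has a pocket $X$ with label set $B$.
Its labels are distinct, so the open disk bounded by $\partial X$ projects homeomorphically into the surface.
Erasing the contents of this disk leaves a map $\map_1$ with a new face of degree $2b$.
The closed disk in $\map^\infty$ is a planar map $\map_2$ with outer degree $2b$.
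Both $\map_1^\infty$ and $\map_2$ are submaps of $\map^\infty$, so they have no cycle shorter than $2b$.
Both are tight, because a remaining vertex that has lost an edge lies on a translate of $\partial X$ and keeps its two edges on that cycle.
Hence $\map_1\in\cG_1$ and $\map_2\in\cG_2$.

\emph{Gluing.}
Conversely, take $\map_1\in\cG_1$ and $\map_2\in\cG_2$.
The face $*$ of $\map_2$ is bounded by a cycle, so its complement is a closed disk.
Paste this disk into the face $*$ of $\map_1$.
The resulting map $\map$ is tight, and we must check \eqref{eq:girth}.
The lifts of the face $*$ of $\map_1$ are bounded by cycles, and in $\map^\infty$ they become disjoint regions $D$, each a copy of $\map_2$ with $|\partial D|=2b$.
If a region $Y$ meets some $D$, then $|\partial(Y\cap D)|\geq2b$ since $\map_2\in\cG_2$.
By \eqref{eq:submod} it follows that $|\partial(Y\cup D)|\leq|\partial Y|$.
Absorbing one after another the finitely many $D$ that meet $Y$, we reach a region of $\map_1^\infty$ without lengthening the boundary.
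Therefore $|\partial Y|\geq2b$.
So $\map\in\cG$, and each $D$ is a pocket with label set $B$.

\emph{Counting.}
Mark a side of the face $*$ in both $\map_1$ and $\map_2$, these sides to be glued together, and correspondingly mark one of the $2b$ edges of $\partial X$.
Then cutting and gluing are mutually inverse, since $X$ is unique up to translation.
Let $\cL'$ be obtained from $\cL\setminus\{B\}$ by replacing $B$ with $*$ in every set that contains it.
A pocket whose label set contains $B$ or avoids $B$ is a union of faces of $\map_1^\infty$, with the same boundary in both maps.
Hence $\cL\subset\cP(\map)$ if and only if $\cL'\subset\cP(\map_1)$, and
\[
2b\,\|\{\map\in\cG:\cL\subset\cP(\map)\}\|=2b\,\|\{\map_1\in\cG_1:\cL'\subset\cP(\map_1)\}\|\cdot2b\,\|\cG_2\|.
\]
The tree of $\cL'$ is $T$ with the vertex $B$ removed and its edge turned into the leg $*$, so the induction hypothesis finishes the proof.
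\end{proof}

\subsection{The alternating sum}

A \emph{melon} is a planar map consisting of two vertices joined by $n\geq4$ internally disjoint paths of length $b$.
Melons occur in $\cG$ exactly when $g=0$, $n\geq4$ and all $\ell_i=b$.
A melon is determined by the cyclic order of its face labels up to reversal, and it has no non-trivial automorphism.
There are thus $(n-1)!/2$ of them.

\begin{lemma}\label{lem:alt}
For $\map\in\cG$,
\[
\sum_{\substack{\cL\subset\cP(\map)\\ \cL\text{ nested}}}(-1)^{|\cL|}=
\begin{cases}
1&\text{if $\map$ has no pocket},\\
(-1)^{n-1}&\text{if $\map$ is a melon},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lemma}
\begin{proof}
The first case is clear, so assume that $\map$ has a pocket.
If some $B\in\cP(\map)$ is compatible with all the others, then adding or removing $B$ is a sign-reversing involution and the sum vanishes.
For $g\geq1$ the label set of a maximal pocket has this property by Lemma~\ref{lem:max}, and we are done.

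Suppose now that $g=0$ and that no such $B$ exists.
We show that $\map$ is a melon.
This is a known step in the structure theory of minimum cuts \cite{DKL}, and our argument is a variant of the one in \cite{FleinerFrank}.
We work with arbitrary sets of faces on the sphere, noting that $\partial X=\partial X^c$.
Call $X$ \emph{proper} if $2\leq|X|\leq n-2$, and say that $X$ and $Y$ \emph{cross} if the four sets $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $(X\cup Y)^c$ are non-empty.
Our assumption says that every proper short set is crossed by another.
When two short sets cross, \eqref{eq:girth} and \eqref{eq:submod}, applied to $X,Y$ and to $X^c,Y$, show that all four sets are short and that no edge lies between $X\setminus Y$ and $Y\setminus X$.

\emph{If $Y$ is short with $|Y|\leq n-2$, then a face $f\notin Y$ is adjacent to at most one face of $Y$.}
Indeed, if $|Y|\geq2$, choose a short $X$ crossing $Y$, and complement it if necessary so that $f\in X$.
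Then $f$ is not adjacent to $Y\setminus X$, and we conclude by induction using the smaller short set $X\cap Y$.

Given any face $f$, let $Y$ be a minimal proper short set containing $f$, and let $X\ni f$ be a short set crossing it.
Minimality forces $X\cap Y=\{f\}$.
So $\{f\}$ is short, and $f$ has degree $2b$.
Since $\{f\}$, $Y\setminus\{f\}$ and $Y$ are all short, $f$ shares exactly $b$ edges with $Y\setminus\{f\}$, and likewise with $X\setminus\{f\}$.
By the previous paragraph, $f$ has exactly two neighbors and shares $b$ edges with each.
The dual graph, being connected, is therefore an $n$-cycle with each edge replaced by a bundle of $b$ parallel edges.
Removing the two ends of a bundle leaves it connected, so the rest of the graph lies between two consecutive edges of the bundle.
Each bundle is thus dual to a path of length $b$, and $\map$ is a melon.

It remains to evaluate the sum for a melon.
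Its pockets are the intervals of between $2$ and $n-2$ consecutive bounded faces.
Nested families $\cL$ of these correspond to rooted plane trees with $n-1$ leaves and $|\cL|+1$ inner nodes, each with at least two children.
With weight $x$ per leaf and $-1$ per inner node, the series of all such trees satisfies $w=x-w^2-w^3-\cdots$, so that $w=x/(1+x)$.
The sum equals $-[x^{n-1}]w=(-1)^{n-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tree}}

Sum the identity of Lemma~\ref{lem:alt} over $\map\in\cG$ with weight $1/|\operatorname{Aut}(\map)|$.
By Lemma~\ref{lem:glue} the left-hand side becomes the sum over trees in \eqref{eq:tree}.
By \eqref{eq:nopocket} and the count of melons, the right-hand side becomes $\|\Mh^{(b)}_{g,n}(\bl)\|-\epsilon^{(b)}_{g,n}(\bl)$.\qed

\section{Polynomiality}\label{sec:poly}

\subsection{The case $b=0$}\label{sec:zero}

Let $K_{g,n}(L_1,\ldots,L_n)$ be the weighted number of tight maps of stable type $(g,n)$ with face degrees $L_i\geq1$ of any parity.
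We set $K_{g,n}=0$ for all other $(g,n)$.
The following result, and the recursion by which we prove it, are from \cite{Norbury2010}.

\begin{proposition}[Norbury]\label{prop:zero}
Once the parities of the $L_i$ are fixed, $K_{g,n}$ is a polynomial in $L_1^2,\ldots,L_n^2$ of degree at most $d=3g-3+n$.
\end{proposition}
\begin{proof}
A tight map of stable type decomposes into \emph{chains}: paths whose inner vertices have degree two and whose ends have degree at least three.

In type $(0,3)$, degrees with an even sum are realized by exactly one map.
It is a theta graph, a figure eight or a dumbbell, according as the largest degree is less than, equal to or greater than the sum of the others.
So $K_{0,3}=\ind_{\{L_1+L_2+L_3\text{ even}\}}$.
In type $(1,1)$ the degree is even, and the chains form one of two shapes, with three or two chains and with $6$ or $4$ symmetries respectively.
So $K_{1,1}(2\ell)=\frac16\binom{\ell-1}{2}+\frac14(\ell-1)=(\ell^2-1)/12$.

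For the other stable types we claim that, with $U=\{2,\ldots,n\}$,
\begin{multline}\label{eq:norbury}
L_1K_{g,n}(L_1,L_U)=\sum_{j\in U}\big[\Phi_j(L_1+L_j)+\Phi_j(L_1-L_j)\big]\\
+\sum_{p+q+2m=L_1}mpq\,\Big[K_{g-1,n+1}(p,q,L_U)+\sum_{\substack{g_1+g_2=g\\ I\sqcup J=U}}K_{g_1,|I|+1}(p,L_I)\,K_{g_2,|J|+1}(q,L_J)\Big].
\end{multline}
Here $p,q,m\geq1$, and $\Phi_j$ is the odd function on $\Z$ given for $x\geq0$ by
\[
\Phi_j(x)=\sum_{p+2m=x}mp\,K_{g,n-1}(p,L_{U\setminus\{j\}}).
\]

The left-hand side counts maps rooted at an oriented edge with face $1$ on its right.
A \emph{lollipop} is a closed chain based at a vertex of degree three, together with the other chain at that vertex, its \emph{stem}.
Two lollipops can share an edge only in type $(0,3)$.
Remove the lollipop containing the root if there is one, and otherwise the chain containing the root.
This creates no vertex of degree one.
Let $m$ be the number of edges removed.

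If the removed part touches a face $j\neq1$, then faces $1$ and $j$ merge into a face of degree $p=L_1+L_j-2m$.
To undo this we choose one of its $p$ corners and insert a part whose shape is forced by $m$:
\begin{itemize}[nosep]
\item for $m\leq\min(L_1,L_j)$, a chain starting at that corner with face $1$ on its right, with $m$ choices of root;
\item for $m>L_j$, a lollipop enclosing face $j$, with $m+(m-L_j)$ choices of root;
\item for $m>L_1$, a lollipop enclosing face $1$, with $L_1=m-(m-L_1)$ choices of root.
\end{itemize}
The terms $m$ add up to $\Phi_j(L_1+L_j)$, and the terms in parentheses, with their signs, to $\Phi_j(L_1-L_j)$.

Otherwise the removed part is a chain with face $1$ on both sides, and it is not a stem.
Face $1$ splits into faces of degrees $p$ and $q$, at the tail and head of the chain, with $p+q+2m=L_1$.
Either the genus drops or the map falls into two components.
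No component is a bare cycle, since the chain is not a stem and $(g,n)\neq(1,1)$, so all components have stable type.
To undo the removal we choose a corner in each of the two faces and one of $m$ roots.
This proves \eqref{eq:norbury}.

Call $f(p)=f_0(p)+(-1)^pf_1(p)$ an \emph{odd quasi-polynomial} if $f_0$ and $f_1$ are odd polynomials.
We need the following fact: \emph{the convolution $x\mapsto\sum_{p+q=x}f(p)h(q)$ of two odd quasi-polynomials is, for $x\geq0$, an odd quasi-polynomial of degree at most $\deg f+\deg h+1$.}
To see it, put $u=z/(1-z)^2$ and $v=z/(1+z)^2$.
For $k\geq1$ and $p\geq0$, the coefficient $[z^p]u^k=\binom{p+k-1}{2k-1}$ is an odd polynomial in $p$ of degree $2k-1$, and $[z^p]v^k$ is $(-1)^{p+k}$ times it.
So the series of the odd quasi-polynomials of degree less than $2a$ form the span of $u,\ldots,u^a,v,\ldots,v^a$.
The fact then follows from $4uv=u-v$.

Now use induction on $2g-2+n$.
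The factor $m$ in \eqref{eq:norbury} is the odd quasi-polynomial $r(1+(-1)^r)/4$ evaluated at $r=2m$.
The function $K_{g,n-1}$ has degree at most $2d-2$, and the second square bracket has degree at most $2d-4$.
By the fact above, on each parity class the right-hand side of \eqref{eq:norbury} is a polynomial of degree at most $2d+1$ that is odd in $L_1$ and even in the other variables.
Dividing by $L_1$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:poly}}

Let $\Nh^{(0)}_{g,n}(\bl)$ be the polynomial that equals $K_{g,n}(2\bl)=\|\Mh^{(0)}_{g,n}(\bl)\|$ at positive integers.
It is symmetric and even in each variable, and its degree is at most $2d$.
The degree is exactly $2d$.
Indeed, take a cubic map of type $(g,n)$, which has $2d+n$ edges, and subdivide each edge into an even number of parts, at most $2t$.
This produces a weighted number of order $t^{2d+n}$ of tight maps, spread over $O(t^n)$ vectors $\bl$ of size $O(t)$.

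For $b=1,2,\ldots$ define polynomials in $\bl$ by
\begin{equation}\label{eq:def}
\Nh^{(b)}_{g,n}(\bl)=\sum_{T\in\cT_{g,n}}w_T(\bl),\qquad w_T(\bl)=(-2b)^{e(T)}\prod_{v\in T}\Nh^{(b-1)}_{g_v,n_v}(\bl_v).
\end{equation}
By induction on $b$ they are symmetric and even in each $\ell_i$.
Equation \eqref{eq:count} follows from Theorem~\ref{thm:tree} by the same induction: all entries of $\bl_v$ exceed $b-1$, so no correction term occurs inside the product.

To obtain the dependence on $b$ we use induction on $2g-2+n$.
A tree $T\in\cT_{g,n}$ has $e(T)+1$ vertices and $\sum_vn_v=n+2e(T)$, so
\begin{equation}\label{eq:additive}
\sum_v(2g_v-2+n_v)=2g-2+n,\qquad\sum_v(3g_v-3+n_v)=d-e(T).
\end{equation}
If $e(T)\geq1$, the first identity shows that the induction hypothesis applies at every vertex.
The second then shows that $w_T$ is a polynomial in $(b,\bl)$ of total degree at most $2d-e(T)$, and of degree at most $2d-2e(T)$ in $\bl$.
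Hence for $b\geq1$,
\[
\Nh^{(b)}_{g,n}(\bl)-\Nh^{(b-1)}_{g,n}(\bl)=\Delta(b,\bl),
\]
where $\Delta$ is a polynomial of total degree less than $2d$.
It follows that
\[
\Nh^{(b)}_{g,n}(\bl)=\Nh^{(0)}_{g,n}(\bl)+\sum_{c=1}^b\Delta(c,\bl)
\]
is a polynomial in $(b,\bl)$ of total degree at most $2d$.
Its part of degree $2d$ in $\bl$ is that of $\Nh^{(0)}_{g,n}$, so both degrees are exactly as claimed.

Finally we prove \eqref{eq:leaves}, by the same pruning argument as in \cite{Budd2022}.
A map of stable type arises from a unique tight map, its \emph{core}, by planting a plane tree in each corner.
A face of degree $2p$ becomes one of degree $2\ell$ in $[z^{\ell-p}]C(z)^{2p}=\frac p\ell\binom{2\ell}{\ell-p}$ ways, where $C$ is the Catalan series.
This settles $b=0$, where $A^{(0)}_{\ell,0}=0$ for $\ell\geq1$.
Let $b\geq1$.
Planting does not change the cycles of the cover.
In an essentially $2b$-irreducible core all faces have degree at least $2b$, and the cycles of length $2b$ in the cover are exactly the contours of the faces of degree $2b$.
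Each of them bounds only one face, because the type is stable.
So a map is essentially $2b$-irreducible if and only if its core is and the faces of degree $2b$ of the core are left empty.
This gives the factors $A^{(b)}_{\ell,p}$.\qed

\section{String and dilaton equations}\label{sec:string}

Both sides of \eqref{eq:string} and \eqref{eq:dilaton} are polynomial in $\bl$, so it suffices to prove them for integers $\ell_j\geq\max(b,1)$.
We write $\chi=2g-2+n$.

\subsection{The case $b=0$}\label{sec:stringzero}

These equations are due to Norbury \cite{Norbury2013}. We derive them from \eqref{eq:norbury}.

For the string equation, apply \eqref{eq:norbury} to $K_{g,n+1}(2,2\bl)$, rooted in the face of degree $2$.
The second line vanishes, and the term of face $j$ is
\[
\Phi_j(2\ell_j+2)-\Phi_j(2\ell_j-2)=2\sum_{k=1}^{\ell_j-1}2k\,\Nh^{(0)}_{g,n}\big|_{\ell_j=k}+2\ell_j\Nh^{(0)}_{g,n}=2S^{(0)}_j\Nh^{(0)}_{g,n}.
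\]
Dividing by $2$ gives \eqref{eq:string}.

For the dilaton equation, fix positive integers $L=(L_1,\ldots,L_n)$.
For a function that is polynomial in an even argument $y$, let $\delta$ denote the value of that polynomial at $y=2$ minus its value at $y=0$.
We show by induction on $\chi$ that $\delta K_{g,n+1}(L,y)=\chi K_{g,n}(L)$.
Apply $\delta$ to the recursion \eqref{eq:norbury} for $L_1K_{g,n+1}(L,y)$.
The term $j=n+1$ gives
\[
\Phi_{n+1}(L_1+2)-2\Phi_{n+1}(L_1)+\Phi_{n+1}(L_1-2)=L_1K_{g,n}(L).
\]
In all other terms $y$ appears only as an argument of one factor $K$, and the term is annihilated if this factor is $K_{0,3}$.
If $\chi=1$, nothing else remains.
If $\chi>1$, the induction hypothesis turns what remains into $\chi-1$ times the right-hand side of \eqref{eq:norbury} for $L_1K_{g,n}(L)$.
For the products this uses $(2g_1-1+|I|)+(2g_2-1+|J|)=\chi-1$.
In both cases the total is $\chi L_1K_{g,n}(L)$, as required.

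\subsection{Proof of Theorem \ref{thm:string}}

We use induction on $b$, passing the equations through the sum \eqref{eq:def}.
Do \& Norbury \cite{DoNorburyLattice} use a similar device for a sum over stable graphs.
Each tree in $\cT_{g,n+1}$ arises exactly once from a tree $T\in\cT_{g,n}$, by attaching leg $n+1$ in one of three places:
\begin{enumerate}[label=(\roman*),nosep]
\item at a vertex of $T$;
\item at a new trivalent vertex of genus zero on an edge of $T$;
\item at a new trivalent vertex of genus zero on a leg $j$ of $T$.
\end{enumerate}
The sets $\cT_{0,3}$ and $\cT_{g,1}$ contain only the tree without edges.
So $\Nh^{(b)}_{0,3}=1$ for all $b$, and $\Nh^{(b)}_{g,1}$ is independent of $b$, with $\Nh^{(b)}_{1,1}(\ell)=(\ell^2-1)/12$.
In particular, the trees of kinds (ii) and (iii) obtained from $T$ contribute in total
\begin{equation}\label{eq:newvertex}
-2b\,e(T)\,w_T-2b\sum_{j=1}^nw_T|_{\ell_j=b}.
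\end{equation}

This does not depend on $\ell_{n+1}$, so it drops out of the left-hand side of \eqref{eq:dilaton}.
By the dilaton equation for $b-1$ and \eqref{eq:additive}, the trees of kind (i) contribute $\chi w_T$.
Summing over $T$ proves \eqref{eq:dilaton}.

For \eqref{eq:string}, set $\ell_{n+1}=1$ and apply the string equation for $b-1$ to the trees of kind (i).
Each leg $j$ of $T$ contributes $S^{(b-1)}_jw_T=S^{(b)}_jw_T+2b\,w_T|_{\ell_j=b}$.
Each of the $2e(T)$ ends of edges carries the argument $b$, and so contributes $(2b-b)\,w_T$.
Adding \eqref{eq:newvertex} leaves exactly $\sum_jS^{(b)}_jw_T$, and summing over $T$ proves \eqref{eq:string}.

Uniqueness follows as in \cite{DoNorburyCone}.
Given $\Nh^{(b)}_{g,n}$, the two equations fix $\Nh^{(b)}_{g,n+1}$ at $\ell_{n+1}=0$ and at $\ell_{n+1}=1$.
The difference of two symmetric solutions in $\ell_1^2,\ldots,\ell_{n+1}^2$ is therefore divisible by $\prod_{i=1}^{n+1}\ell_i^2(\ell_i^2-1)$.
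This product has degree $2n+2$ in the squares, which exceeds $3g-2+n$ when $g\leq1$, so the difference vanishes.\qed

\end{document}
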